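# Finite type invariants of Brunnian links via Newton's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habiro and Meilhan proved that on $(n+1)$-component Brunnian links, a finite type invariant of degree $2n$ is a constant plus a quadratic form in the Milnor invariants of length $n+1$. The known proofs use clasper calculus or the Kontsevich integral. We give a short elementary proof, which compares Newton's interpolation formula with the Magnus expansion.

## 1. Introduction

Links are oriented, ordered, and lie in $S^3$. A link is *Brunnian* if all its proper sublinks are unlinks. A link invariant $f$ with values in an abelian group extends to singular links by the rule $f(L_\times)=f(L_+)-f(L_-)$. It has *degree $\le d$* if it vanishes on singular links with more than $d$ double points.

Let $U$ be the $(n+1)$-component unlink. For an $(n+1)$-component Brunnian link $L$ and $\sigma\in S_{n-1}$, write
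$$\bar\mu_\sigma(L)=\bar\mu_{\sigma(1),\dots,\sigma(n-1),n,n+1}(L)\in\mathbb Z$$
for Milnor's invariant [7, 8].

**Theorem** (Habiro–Meilhan). *Let $n\ge2$, and let $f$ be a link invariant of degree $\le 2n$ with values in an abelian group $A$. There are elements $f_{\sigma,\tau}\in A$ such that every $(n+1)$-component Brunnian link $L$ satisfies*
$$f(L)-f(U)=\sum_{\sigma,\tau\in S_{n-1}}f_{\sigma,\tau}\,\bar\mu_\sigma(L)\,\bar\mu_\tau(L).$$

For $A=\mathbb Z$ this is the main result, Theorem 1.2, of [5]. The hypothesis $n\ge2$ is implicit there and explicit in [6]. It is necessary: the degree 2 invariant $\mathrm{lk}^2+\mathrm{lk}$ distinguishes the two Hopf links, and no quadratic form in $\mathrm{lk}$ does.

**Previous proofs.** I know of two, both due to Habiro and Meilhan.

The original proof [5] uses clasper calculus. It classifies Brunnian links up to $C^a_{n+1}$-equivalence and builds on Habiro's proof [4] that invariants of degree $<2n$ do not distinguish $L$ from $U$. It also works for arbitrary $A$.

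The shorter proof [6, §2] treats $A=\mathbb Z$ using the Kontsevich integral. It relies on:

- Habiro's theorem, proved with claspers, that a Brunnian link is the closure of a Brunnian string link;
- the universality and group-like property of the integral, and the Poincaré–Birkhoff–Witt isomorphism for diagrams;
- the Habegger–Masbaum theorem relating the tree part of the integral to Milnor invariants;
- the Le–Murakami closure formula and the form of the integral of the unknot.

**What is new.** The contribution is the proof, which uses none of these results. It needs no claspers, string links or relations among diagrams. We read a word $w$ off the link. Lemma 1 expresses $f(L)-f(U)$ linearly in the Magnus expansion of $w$, and Lemma 2 shows that this expression is quadratic in the $\bar\mu_\sigma$. The coefficients come out explicitly, and Habiro's vanishing theorem in $S^3$ is a by-product.

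**Borrowed ideas.** Finite type invariants are polynomial on twist families by Dean [2], Trapp [12] and Eisermann [3]; we reprove what we need. Mostovoy and Willerton [9] used the Magnus expansion for finite type invariants of pure braids. In Lemma 1, case (i) is a version of the $n$-triviality argument for Brunnian links [10, 11], and case (ii) is an elementary counterpart of the fact, used in [6], that circles with only one leg do not contribute. The description of $P$ by brackets in Lemma 2 is classical (compare [7]).

## 2. Notation

### The word of a Brunnian link

Write $L=O_1\cup\dots\cup O_n\cup K$. The unlink $O=O_1\cup\dots\cup O_n$ bounds disjoint oriented disks $D_1,\dots,D_n$, which we take transverse to $K$. Going once along $K$, we meet the disks at points $p_1,\dots,p_m$. Say that $p_j$ lies on $D_{i_j}$ and has sign $\varepsilon_j=\pm1$. Then $K$ represents
$$w=x_{i_1}^{\varepsilon_1}\cdots x_{i_m}^{\varepsilon_m}$$
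in $\pi_1(S^3\setminus O)$, the free group on the meridians $x_1,\dots,x_n$ dual to the disks.

The Magnus expansion $M$ is the multiplicative map from this group to $R=\mathbb Z\langle\langle X_1,\dots,X_n\rangle\rangle$ given by $M(x_i)=1+X_i$. We use two facts.

**(M1)** *The coefficient of $X_{\sigma(1)}\cdots X_{\sigma(n-1)}X_n$ in $M(w)$ is $\bar\mu_\sigma(L)$.*

Indeed, Milnor defines $\bar\mu_\sigma(L)$ as this coefficient for the longitude of $K$. The monomial does not involve the meridian of $K$, so we may kill that meridian, which turns the longitude into $w$. There is no indeterminacy because $L$ is Brunnian.

**(M2)** *For each $i$, setting $x_i=1$ makes $w$ trivial. Hence every nonconstant monomial of $M(w)$ contains every variable.*

This holds because $L\setminus O_i$ is an unlink.

### Cyclic words

Call a monomial *double* if it contains each of $X_1,\dots,X_n$ exactly twice. Let $C$ be the free abelian group on the double monomials up to cyclic rotation. Let
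$$\operatorname{tr}\colon R\to C$$
be the additive map that sends each double monomial to its class and discards all other monomials. Then $\operatorname{tr}(GH)=\operatorname{tr}(HG)$ for all $G,H\in R$.

Consider a singular link with $n+1$ components and $2n$ double points, in which the last component meets each of the others twice. Travel along the last component and record $X_i$ at each meeting with the $i$th. This gives a cyclic double monomial $N$, and every $N$ arises in this way.

Two points on a circle have only one cyclic order, so $N$ determines the chord diagram of the singular link. Singular links with the same chord diagram differ by isotopy and crossing changes (see [1]). These do not affect the value of $f$, since $f$ has degree $\le2n$. Call this value $W(N)$, and extend linearly to a homomorphism
$$W\colon C\to A .$$

## 3. The topological step

**Lemma 1.** $\;f(L)-f(U)=W(\operatorname{tr}M(w))$.

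*Proof.* Put $I_i=\{j: i_j=i\}$, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb Z^m$.

**A family of links.** Shrink each $D_i$ within itself, without moving its boundary across $K$, until it is a small disk with one thin finger reaching to each $p_j$, $j\in I_i$. This is an isotopy of $L$. At the $j$th fingertip, $O_{i_j}$ is hooked once around $K$. Turn the fingertip so that the two hooked strands run in the same direction. In a small box they then form the two-string braid $s^{2\varepsilon_j}$, where $s$ is a positive crossing. Putting the trivial braid in the box unhooks the finger. Putting $s^{\pm2}$ there makes $K$ pierce the finger once, with sign $\pm$.

For $a\in\mathbb Z^m$, let $L(a)$ be the link with $s^{2a_j}$ in the $j$th box for every $j$. Thus $L(\varepsilon)=L$. The sublink $L(a)\setminus O_i$ does not depend on the coordinates of $a$ in $I_i$. If those coordinates all vanish, then:

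**(a)** in $L(a)$, the component $O_i$ bounds a disk missing the rest of the link;

**(b)** the isotopy class of $L(a+e_j)$ is the same for all $j\in I_i$.

To see (b), note that in $L(a+e_j)$ the component $O_i$ bounds a disk that meets the rest of the link in a single positive point of $K$. So $L(a+e_j)$ is $L(a)\setminus O_i$ together with a small positive meridian of $K$, and a meridian slides freely along $K$.

**Newton's formula.** Let $F(a)=f(L(a))$ and $\Delta_jF(a)=F(a+e_j)-F(a)$. For $k\in\mathbb Z_{\ge0}^m$ write
$$|k|=\sum_jk_j,\qquad \Delta^k=\prod_j\Delta_j^{k_j},\qquad\binom ak=\prod_j\binom{a_j}{k_j},\qquad X^k=X_{i_1}^{k_1}\cdots X_{i_m}^{k_m}.$$
We compute $\Delta^kF(a)$ by putting
$$s^{2a_j}(s^2-1)^{k_j}=s^{2a_j+k_j}(s-s^{-1})^{k_j}$$
in the $j$th box, for every $j$, and applying $f$ linearly. Now $s-s^{-1}$ is the resolution of a double point. So $\Delta^kF(a)$ is the value of $f$ on a singular link whose $j$th box contains $k_j$ double points between $K$ and $O_{i_j}$. Consequently
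$$\Delta^kF=0\ \text{ if } |k|>2n,\qquad\quad \Delta^kF(0)=W(\operatorname{tr}X^k)\ \text{ if $X^k$ is double.}\tag{1}$$

Translation by $a$ is the operator $\prod_j(1+\Delta_j)^{a_j}$. By (1), its binomial expansion terminates when applied to $F$, even for negative exponents. Hence
$$F(a)=\sum_{|k|\le2n}\binom ak\Delta^kF(0)\qquad\text{for all }a\in\mathbb Z^m.\tag{2}$$
Taking $a=\varepsilon$, and expanding $M(w)=\prod_j(1+X_{i_j})^{\varepsilon_j}$ in the same way, we obtain
$$f(L)=\sum_{|k|\le 2n}\binom\varepsilon k\Delta^kF(0),\qquad\quad M(w)=\sum_k\binom\varepsilon kX^k.\tag{3}$$

**Comparing the two sums.** Let $d_i(k)=\sum_{j\in I_i}k_j$, the number of times $X_i$ occurs in $X^k$. We sort the terms of the first sum in (3) by the value of $\min_id_i(k)$.

*(i) The terms with minimum $0$ add up to $f(U)$.* Let $T$ be a nonempty subset of $\{1,\dots,n\}$. Obtain $a$ from $\varepsilon$ by setting the coordinates in $\bigcup_{i\in T}I_i$ to zero. By (a), $L(a)$ is a proper sublink of $L$ together with split unknots, so $L(a)=U$. Formula (2) for this $a$ says that the terms with $d_i(k)=0$ for all $i\in T$ add up to $f(U)$. By inclusion–exclusion, the terms with some $d_i(k)=0$ add up to
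$$\sum_{T\ne\emptyset}(-1)^{|T|-1}f(U)=f(U).$$

*(ii) The terms with minimum $1$ cancel.* For such a term, let $i$ be least with $d_i(k)=1$. Then $k=k'+e_j$, where $j\in I_i$ and $k'$ vanishes on $I_i$. Fix $i$ and $k'$, and let $j$ run through $I_i$. The value
$$\Delta^{k'+e_j}F(0)=\Delta^{k'}F(e_j)-\Delta^{k'}F(0)$$
does not depend on $j$, by (b), because $\Delta^{k'}$ shifts only coordinates outside $I_i$. The coefficients of these terms add up to
$$\binom\varepsilon{k'}\sum_{j\in I_i}\varepsilon_j=\binom\varepsilon{k'}\,\mathrm{lk}(O_i,K)=0,$$
since $O_i\cup K$ is a proper sublink of $L$ when $n\ge2$.

*(iii) The remaining terms add up to $W(\operatorname{tr}M(w))$.* These terms have all $d_i(k)\ge2$ and $\sum_id_i(k)=|k|\le2n$. So they are exactly the terms for which $X^k$ is double. The claim follows from (1) and the second sum in (3). ∎

## 4. The algebraic step

With $[G,H]=GH-HG$, put
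$$P_\sigma=[X_{\sigma(1)},[X_{\sigma(2)},\dots,[X_{\sigma(n-1)},X_n]\dots]].$$

**Lemma 2.** $\;2\operatorname{tr}M(w)=\operatorname{tr}\Big(\big(\sum_\sigma\bar\mu_\sigma(L)P_\sigma\big)^2\Big)$.

*Proof.* Setting $x_n=1$ makes $w$ trivial, so we can write
$$w=\prod_r u_r\,x_n^{\eta_r}\,u_r^{-1},$$
where $\eta_r=\pm1$ and the $u_r$ are words in $x_1,\dots,x_{n-1}$. Explicitly, $u_r$ is the part of $w$ before the $r$th letter $x_n^{\pm1}$, with all letters $x_n^{\pm1}$ deleted. Then
$$M(w)=\prod_r(1+Y_r)^{\eta_r},\qquad Y_r=M(u_r)\,X_n\,M(u_r)^{-1}.$$
The parts of $M(w)$ of degree one and two in $X_n$ are therefore
$$Y=\sum_r\eta_rY_r\qquad\text{and}\qquad\sum_{r<t}\eta_r\eta_tY_rY_t+\sum_r\binom{\eta_r}2Y_r^2 .$$
Only the degree two part contributes to $\operatorname{tr}M(w)$. Also $\operatorname{tr}(Y_r^2)=\operatorname{tr}(X_n^2)=0$, because $n\ge2$. Hence
$$2\operatorname{tr}M(w)=2\sum_{r<t}\eta_r\eta_t\operatorname{tr}(Y_rY_t)=\operatorname{tr}(Y^2).$$
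By (M2), every monomial of $Y$ contains every variable. So $\operatorname{tr}(Y^2)=\operatorname{tr}(P^2)$, where $P$ is the part of $Y$ in which each variable occurs exactly once.

It remains to identify $P$. Modulo monomials with a repeated variable,
$$(1+X_i)^{\pm1}\,G\,(1+X_i)^{\mp1}\equiv G\pm[X_i,G]\qquad(G\in R).$$
By induction on the length of $u_r$, each $Y_r$ is congruent to an integer combination of brackets $[X_{h_1},[\dots,[X_{h_l},X_n]\dots]]$ with $l\ge0$ and distinct $h_1,\dots,h_l<n$. Thus $P=\sum_\sigma c_\sigma P_\sigma$ for some integers $c_\sigma$. The only monomial of $P_\sigma$ ending in $X_n$ is $X_{\sigma(1)}\cdots X_{\sigma(n-1)}X_n$, and its coefficient is $1$. So $c_\sigma=\bar\mu_\sigma(L)$ by (M1). ∎

## 5. Proof of the Theorem

Write $P_\sigma=[X,Q]$ with $X=X_{\sigma(1)}$. Expanding the square gives
$$\operatorname{tr}(P_\sigma^2)=2q_\sigma,\qquad\text{where } q_\sigma=\operatorname{tr}(XQXQ-X^2Q^2)\in C.$$
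Fix a total order on $S_{n-1}$. Since $C$ is torsion-free, we may divide the identity of Lemma 2 by two:
$$\operatorname{tr}M(w)=\sum_\sigma\bar\mu_\sigma(L)^2\,q_\sigma+\sum_{\sigma<\tau}\bar\mu_\sigma(L)\bar\mu_\tau(L)\operatorname{tr}(P_\sigma P_\tau).$$
Apply $W$ and use Lemma 1. This gives the required formula with
$$f_{\sigma,\tau}=\begin{cases}W(q_\sigma)&\text{if }\sigma=\tau,\\ W(\operatorname{tr}(P_\sigma P_\tau))&\text{if }\sigma<\tau,\\ 0&\text{if }\sigma>\tau.\end{cases}$$
These coefficients lie in $A$ and do not depend on $L$. ∎

**Habiro's vanishing theorem.** If $f$ has degree $<2n$, then $W=0$, and Lemma 1 alone gives $f(L)=f(U)$. This is [4, Theorem 3] for links in $S^3$, with arbitrary coefficients.

**Example.** For $n=2$ the formula reads
$$f(L)-f(U)=\big(W(X_1X_2X_1X_2)-W(X_1X_1X_2X_2)\big)\,\bar\mu_{123}(L)^2 .$$
Let $f$ be the coefficient of $z^4$ in the Conway polynomial. By the skein relation, $W(N)$ is $1$ if smoothing the four double points yields a knot, and $0$ otherwise. The two words above yield one and three components respectively. So $f(L)=\bar\mu_{123}(L)^2$, in agreement with Cochran's formula recalled in [6, §1].
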